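# Odd Cycles, Tight Covers and the Max-Flow Min-Cut Property of Clutters

Claude

*Autonomous unpublished manuscript*

## Abstract

Conforti and Cornuéjols conjectured that a clutter has the max-flow min-cut property whenever all its minors have the König property. We prove that this is true once a third operation is added to deletion and contraction: keeping only the edges that meet a given minimal vertex cover exactly once. The clutters that pass this test are exactly those having no odd cycle as a face. Thus every difference between the symbolic and ordinary powers of a square-free monomial ideal is witnessed by an odd cycle on a Newton polyhedron.

We deduce the original conjecture for two further classes of clutters. We also show that equality of symbolic and ordinary powers can be tested up to the largest number of minimal primes containing one variable, and we give an ideal clique clutter of a perfect graph without the max-flow min-cut property. The conjecture in its original generality is not settled here.

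## Introduction

Let $\mathcal C$ be a clutter on the vertex set $X=\{x_1,\dots,x_n\}$, with incidence matrix $A$ and edge ideal $I\subset K[x_1,\dots,x_n]$. We identify a subset of $X$ with its characteristic vector and write $y(D)=\sum_{x\in D}y_x$.

For $w\in\mathbb N^n$, let $\tau_w$ be the least value of $w(B)$ over all vertex covers $B$. Let $\nu_w$ be the largest number of edges, repetitions allowed, whose sum is at most $w$. The clutter $\mathcal C$

- has the *König property* if $\tau_{\mathbf 1}=\nu_{\mathbf 1}$;
- has the *packing property* if all its minors have the König property;
- has the *max-flow min-cut property* (MFMC) if $\tau_w=\nu_w$ for all $w$;
- is *ideal* if the polyhedron $Q(A)=\{y\ge0\mid yA\ge\mathbf 1\}$ is integral.

MFMC is equivalent to $I^{(k)}=I^k$ for all $k$ [13], and it implies the packing property.

**Conjecture** (Conforti–Cornuéjols [5]). *The packing property implies MFMC.*

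This is the main problem behind Chapters 2 and 3 of Dupont's thesis [10]. It is known for graphs [19], binary clutters [18], dyadic clutters [8], clutters whose vertices lie in at most two edges [9], and certain cuboids [1]. See [3] for recent work on ideals attached to graphs. Balanced clutters [2, 12] and clique clutters of comparability graphs [10, Theorem 4.1.7] always have MFMC.

For uniform clutters, the thesis and [11] pose two related problems. The packing property should force the incidence matrix to diagonalize over $\mathbb Z$ to an identity matrix [10, Conjecture 2.2.16]. MFMC should force a unimodular regular triangulation [10, Conjecture 2.4.3].

Let $B$ be a minimal vertex cover of $\mathcal C$. The *tightening* of $\mathcal C$ along $B$ is the clutter of edges that meet $B$ exactly once. Algebraically, one discards the minimal generators of $I$ that lie in the square of the minimal prime $(B)$. A *reduct* of $\mathcal C$ is a clutter obtained by a sequence of deletions, contractions and tightenings. Like the definition of a minor, this involves no weights.

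A *face* of $\mathcal C$ is the set of generators on a compact face of the Newton polyhedron of $I$, or of a monomial localization of $I$ (Definition 1.3).

**Contents of Sections 1 and 2.** After introducing faces, we prove our main result.

**Theorem 2.5** *For any clutter $\mathcal C$ the following are equivalent:*

(a) *Every reduct of $\mathcal C$ has the König property.*

(b) *Every reduct of $\mathcal C$ has MFMC.*

(c) *No face of $\mathcal C$ is an odd cycle.*

Balanced clutters exclude odd cycles as submatrices, whereas (c) excludes them only as faces. The resulting class contains the balanced clutters, the box-Mengerian clutters and the clique clutters of comparability graphs (Section 5). For graphs, the theorem says that MFMC is equivalent to bipartiteness, as in [19]. For uniform clutters in this class we obtain the conclusions of both conjectures of the thesis quoted above (Corollary 2.6).

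Some odd cycle faces can be tolerated. An ideal clutter has MFMC if the odd cycle faces inside each face have a common edge (Theorem 2.7). This proves the Conforti–Cornuéjols conjecture for all clutters that become balanced when one edge is removed.

**Contents of Section 3.** A *chord* of an odd cycle is an edge that lies in the union of the edges of the cycle and contains exactly one of its distinguished vertices. Let $Q_6$ be the clutter with edges $a'b'c',\ a'bc,\ ab'c,\ abc'$.

**Theorem 3.2** *If no minor of $\mathcal C$ has an odd cycle with a chord, then $\mathcal C$ has MFMC if and only if it is ideal and has no $Q_6$ minor.*

This proves the conjecture for a second class. The class contains all balanced clutters and the clutters treated by Ding, Feng and Zang [9].

**Contents of Sections 4 and 5.** Montaño and Núñez-Betancourt [17] bounded the number of powers needed to test $I^{(k)}=I^k$ in terms of the number of generators. We give a bound in terms of the minimal primes.

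**Theorem 4.1** *Suppose that each variable lies in at most $\Delta$ minimal primes of $I$. If $I^{(k)}=I^k$ for $k\le\Delta$, then $I^{(k)}=I^k$ for all $k$.*

Section 5 contains examples, including a counterexample to a conjecture of Martínez-Bernal, O'Shea and Villarreal [16, Conjecture 1.1].

The condition in Theorem 2.5(a) is strictly stronger than the packing property (Example 5.3). Our results therefore fall short of the full Conforti–Cornuéjols conjecture.

## 1 Faces and reducts

All clutters have at least one edge and no empty edge. An operation is applied only when its result is again such a clutter. Recall that $\mathcal C$ is ideal if and only if every $y\in Q(A)$ dominates a convex combination of minimal vertex covers, and that minors of ideal clutters are ideal [7].

**Theorem 1.1** (Lehman [15]; see [7, Theorem 1.8]) *A clutter with the packing property is ideal.*

**Definition 1.2** A *cycle* of length $\ell\ge3$ consists of distinct edges $D_i$ and a set $Z$ of distinct vertices $z_i$, indexed by $i\in\mathbb Z/\ell\mathbb Z$, such that
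$$D_i\cap Z=\{z_i,z_{i+1}\}\quad\text{for all } i.$$
We call the $z_i$ its *distinguished vertices*. The edges may contain other vertices, without restriction. A clutter *is an odd cycle* if its full set of edges can be labelled in this way with $\ell$ odd. A clutter is *balanced* if it contains no odd cycle.

**Definition 1.3** Let $y\in\mathbb R^n_+$ be such that $\lambda(y)=\min_{D\in\mathcal C}y(D)$ is positive. Let $\mathcal C_y$ be the clutter of *shortest* edges, those with $y(D)=\lambda(y)$. The *face* of $\mathcal C$ defined by $y$ is
$$F(\mathcal C,y)=\{D\cap\operatorname{supp}(y)\mid D\in\mathcal C_y\}.$$

A face $F$ is a clutter, because its edges have the same length and $y$ is positive on their vertices. We write $V(F)$ for the union of its edges.

The edges of $F$ are the vertices of the polytope $\operatorname{conv}(F)$. The vertex set of a nonempty face of this polytope is called a *subface* of $F$. It is called a *facet* if that face has codimension one. Perturbing $y$ on its support shows that every subface of $F$ is a face of $\mathcal C$.

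To each face we attach the polytope
$$Y(F)=\{u\in\mathbb R_+^{V(F)}\mid u(D)=1\text{ for all }D\in F\}.$$
It contains a strictly positive point, namely the restriction of $y/\lambda(y)$. In particular, every affine function on $F$ is the restriction of a linear function. The integral points of $Y(F)$ are the subsets of $V(F)$ that meet every edge of $F$ exactly once.

We say that $\mathcal C$ is *face-integral* if $Y(F)$ is an integral polytope for every face $F$.

**Lemma 1.4** *If $\mathcal C$ is face-integral, then $\mathcal C$ is ideal and every reduct of $\mathcal C$ is face-integral.*

**Proof.** Let $y$ be a vertex of $Q(A)$ and set $F=F(\mathcal C,y)$. Then $\lambda(y)=1$, and $y$ is determined by its zero coordinates and the equations $y(D)=1$ for $D\in F$. Hence $\operatorname{supp}(y)=V(F)$ and $Y(F)=\{y\}$. Thus $y$ is integral.

A face of a deletion or contraction of $\mathcal C$ is a face of $\mathcal C$. Indeed, give the removed vertex a very large length in the first case and length zero in the second.

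Now let $\mathcal C'$ be the tightening of $\mathcal C$ along $B$, and let $F'=F(\mathcal C',y')$. For small $\varepsilon>0$, the shortest edges of $\mathcal C$ for $y=B+\varepsilon y'$ are the shortest edges of $\mathcal C'$ for $y'$. Therefore $Y(F')$ is the face of $Y(F(\mathcal C,y))$ on which all coordinates outside $\operatorname{supp}(y')$ vanish. It is integral. $\Box$

**Lemma 1.5** *If $\mathcal C$ is ideal, then every face of $\mathcal C$ is a reduct of $\mathcal C$.*

**Proof.** Normalize $y$ so that $\lambda(y)=1$, and write
$$y=\mu_1B_1+\dots+\mu_sB_s+r,$$
where the $B_j$ are vertex covers, $\mu_j>0$, $\sum\mu_j=1$ and $r\ge0$. An edge is shortest if and only if it avoids $\operatorname{supp}(r)$ and meets every $B_j$ exactly once.

Delete $\operatorname{supp}(r)$ and impose the remaining conditions one at a time. At step $j$, choose a minimal vertex cover $B'\subset B_j$ of the current clutter. Tighten along $B'$ and delete $B_j\setminus B'$. This produces $\mathcal C_y$. Finally, contract the vertices outside $\operatorname{supp}(y)$. $\Box$

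## 2 Odd cycle faces and TDI systems

The following proposition is the key step.

**Proposition 2.1** *Let $F$ be a face such that $Y(F)$ is not integral, but $Y(G)$ is integral for every proper subface $G$. Then $F$ is an odd cycle.*

**Proof.** Let $c$ be a non-integral vertex of $Y(F)$ and set $W=\operatorname{supp}(c)$. We call $D\cap W$ the *trace* of the edge $D$. Since $c$ is a vertex, the traces span $\mathbb R^W$. Thus $c$ is the only vector supported on $W$ that takes the value 1 on every edge of $F$. Note that $F$ has at least two edges, since $Y(F)$ is integral when $F$ has only one.

*Step 1: $c_x<1$ for all $x\in W$.* Suppose that $c_x=1$. Every edge containing $x$ has trace $\{x\}$. The edges avoiding $x$ therefore form a proper subface $G$ whose traces span $\mathbb R^{W\setminus\{x\}}$. The restriction of $c$ to $V(G)$ is then a non-integral vertex of $Y(G)$, a contradiction. In particular $|W|\ge2$.

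*Step 2: taking traces is injective on the linear span of $F$.* Let $G$ be a facet of $F$. The restriction of $c$ to $V(G)$ is a convex combination of integral points of $Y(G)$, and each of these is a subset of $W$. Let $S$ be one of them.

The vector $S-c$ is supported on $W$ and vanishes on the edges of $G$. It does not vanish on all of $F$, because $S\ne c$. So it is a nonzero multiple, on $F$, of the function defining the facet $G$.

The facet-defining functions of a polytope of positive dimension span all its affine functions. Hence every linear function on $F$ agrees with one supported on $W$. This proves the assertion. Consequently, distinct edges have distinct traces, and the traces of any facet span a hyperplane of $\mathbb R^W$.

*Step 3: the traces of any facet $G$ form a bipartite graph.* By Step 2, the set
$$\Lambda=\{u\in\mathbb R^W\mid u(D\cap W)=1\text{ for all }D\in G\}$$
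is a line through $c$. It contains the sets $S$ of Step 2.

If some $x\in W$ were outside $V(G)$, this line would have direction $e_x$. Then $S$ would agree with $c$ on $W\setminus\{x\}$, contradicting Step 1. Thus $W\subset V(G)$, and $c$ is a convex combination of $\{0,1\}$-vectors on $\Lambda$.

A line contains at most two such vectors. Hence $c=\mu S+(1-\mu)S'$ with $0<\mu<1$. By Step 1, the sets $S$ and $S'$ partition $W$. Each edge of $G$ meets each of them exactly once, as required.

*Step 4.* Every edge of $F$ belongs to a facet. So the traces of $F$ are the edges of a simple graph $\Gamma$ on $W$. This graph is not bipartite, because its edges span $\mathbb R^W$.

If an odd cycle of $\Gamma$ missed a vertex $x\in W$, it would lie in the proper subface of edges avoiding $x$. It would then lie in a facet, contradicting Step 3. Thus a shortest odd cycle of $\Gamma$ passes through all of $W$. Such a cycle is an induced subgraph, so it is all of $\Gamma$. Since distinct edges have distinct traces, $F$ is an odd cycle with distinguished vertices $W$. $\Box$

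**Lemma 2.2** *Let $G$ be a facet of a face $F$, and suppose that $Y(G)$ is integral. Then some affine function with integer coefficients takes the value 0 on $G$ and the value 1 on $F\setminus G$.*

**Proof.** Choose a linear function $\sigma$ that vanishes on $G$ and is positive on $F\setminus G$. Every affine function on $F$ that vanishes on $G$ is a multiple of $\sigma$. If there is a vertex $x\in V(F)\setminus V(G)$, its coordinate function has the required property.

Assume that $V(F)=V(G)$, and take a positive point $y_0\in Y(F)$. For small $\varepsilon>0$, the vector $y_0-\varepsilon\sigma$ belongs to $Y(G)$. Write it as a convex combination of integral points $S$ of $Y(G)$.

For each of them there is a scalar $t_S$ with $|S\cap D|-1=t_S\,\sigma(D)$ on $F$. The weighted average of the $t_S$ is $-\varepsilon$, so some $t_S$ is negative. The corresponding set $S$ is disjoint from every edge of $F\setminus G$. The function $D\mapsto1-|S\cap D|$ is as required. $\Box$

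Fix a linear order on the edges of $F$. The associated *pulling triangulation* of $\operatorname{conv}(F)$ is regular; it comes from a reverse lexicographic order [20, Chapter 8]. Its maximal simplices $\{D_0,\dots,D_r\}$ arise from chains
$$F=F_0\supset F_1\supset\dots\supset F_r=\{D_r\},$$
where $D_i$ is the first edge of $F_i$, and $F_{i+1}$ is a facet of $F_i$ avoiding $D_i$.

We call a triangulation *unimodular* if, for every maximal simplex, the vectors $(D_i,1)$ form a basis of the group of integral vectors in their linear span. The next lemma is the usual argument for polytopes whose facets have lattice width one; see Sullivant [21].

**Lemma 2.3** *If $Y(G)$ is integral for every subface $G$ of $F$ avoiding the first edge, then the pulling triangulation of $F$ is unimodular.*

**Proof.** Consider a chain as above. For $i<r$, Lemma 2.2 gives an affine function $f_i$ with integer coefficients such that $f_i(D_i)=1$ and $f_i(D_j)=0$ for $j>i$. Set $f_r=1$.

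The matrix $(f_i(D_j))$ is integral and triangular, with ones on its diagonal. Regard the $f_i$ as integral linear functions of $(D,1)$. It follows that any integral vector in the span of the $(D_j,1)$ has integer coordinates with respect to them. $\Box$

**Lemma 2.4** *Let $\mathcal C$ be ideal. Suppose that $\mathcal C_y$ has a unimodular triangulation for every strictly positive $y$. Then $\mathcal C$ has MFMC. Moreover, for each $w$, some optimal integral packing uses linearly independent edges.*

**Proof.** Let $k=\tau_w\ge1$. Decrease $w$ as far as possible while keeping $\tau_w=k$. Let $B_1,\dots,B_m$ be the minimal vertex covers of weight $k$. Every vertex of $\operatorname{supp}(w)$ lies in one of them.

By idealness and linear programming duality, there are $\alpha_D\ge0$ with $\sum\alpha_D=k$ and $\sum\alpha_DD\le w$. For each $j$,
$$k\le\sum_D\alpha_D|D\cap B_j|\le w(B_j)=k.$$
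Thus $\sum\alpha_DD=w$, and every edge with $\alpha_D>0$ meets every $B_j$ exactly once. These edges are shortest for the strictly positive vector
$$y=B_1+\dots+B_m+(X\setminus\operatorname{supp}(w)).$$

Therefore $(w,k)$ lies in the cone generated by the vectors $(D,1)$ with $D\in\mathcal C_y$. By hypothesis, it is a non-negative integral combination of the vectors of one simplex. This gives a packing of size $k$. The edges of that simplex are affinely independent and have the same positive length, so they are linearly independent. $\Box$

We can now prove the main result.

**Theorem 2.5** *For any clutter $\mathcal C$ the following are equivalent:*

(a) *Every reduct of $\mathcal C$ has the König property.*

(b) *Every reduct of $\mathcal C$ has MFMC.*

(c) *No face of $\mathcal C$ is an odd cycle.*

(d) *$\mathcal C$ is face-integral.*

*In this case every pulling triangulation of every face is unimodular, and optimal integral packings can be chosen with linearly independent edges.*

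**Proof.** (a) $\Rightarrow$ (c): Minors are reducts, so $\mathcal C$ is ideal by Theorem 1.1. Suppose that a face is an odd cycle of length $\ell$. This face is a reduct by Lemma 1.5. Contracting its non-distinguished vertices gives the cycle graph of length $\ell$, which fails the König property.

(c) $\Rightarrow$ (d): If some $Y(F)$ is not integral, apply Proposition 2.1 to a minimal subface with this property.

(d) $\Rightarrow$ (b): By Lemma 1.4, every reduct is face-integral and ideal. Apply Lemmas 2.3 and 2.4. These lemmas also give the last assertion.

(b) $\Rightarrow$ (a) is clear. $\Box$

In particular, if $I^{(k)}\ne I^k$ for some $k$, then $\mathcal C$ has a face that is an odd cycle. For uniform clutters only one polytope has to be examined.

**Corollary 2.6** *Let $\mathcal C$ be uniform, with edges $v_1,\dots,v_q$. Suppose that no face of $\operatorname{conv}(v_1,\dots,v_q)$ has an odd cycle as its vertex set. Then:*

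(i) *$I^{(k)}=I^k$ for all $k$.*

(ii) *Every pulling triangulation of $\mathbb R_+\{v_1,\dots,v_q\}$ is unimodular.*

(iii) *The matrix with columns $(v_1,1),\dots,(v_q,1)$ diagonalizes over $\mathbb Z$ to an identity matrix.*

**Proof.** The clutter $\mathcal C$ is its own face for $y=\mathbf 1$, and each $\mathcal C_y$ is a subface. By Proposition 2.1, every $Y(\mathcal C_y)$ is integral. Since $Y(F(\mathcal C,y))$ is a face of $Y(\mathcal C_y)$, the clutter is face-integral. Theorem 2.5 gives (i) and (ii).

By unimodularity, the vectors $(v_i,1)$ generate all integral vectors in their linear span. This is equivalent to (iii). $\Box$

The same argument applies when the odd cycle faces can be avoided by pulling one edge.

**Theorem 2.7** *Let $\mathcal C$ be ideal. Suppose that, for every strictly positive $y$, some edge of $\mathcal C_y$ belongs to all the subfaces of $\mathcal C_y$ that are odd cycles. Then $\mathcal C$ has MFMC.*

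**Proof.** Order $\mathcal C_y$ with that edge first. A subface $G$ avoiding it has no odd cycle among its subfaces. Hence $Y(G)$ is integral by Proposition 2.1. Apply Lemmas 2.3 and 2.4. $\Box$

**Corollary 2.8** *If $\mathcal C$ becomes balanced when one edge is removed, then idealness, the packing property and MFMC are equivalent for $\mathcal C$.*

**Proof.** The removed edge belongs to every odd cycle. Apply Theorems 1.1 and 2.7. $\Box$

One cannot allow the removal of two edges here, since $Q_6$ is ideal and fails the König property.

## 3 Ideal clutters without chords

We now give a situation in which an odd cycle face is detected by ordinary minors. We start with a standard observation.

**Lemma 3.1** *In an ideal clutter, the union of the edges of an odd cycle contains an edge with at most one distinguished vertex.*

**Proof.** Delete the vertices outside the union. If every remaining edge meets $Z$ at least twice, then $\frac12Z$ dominates a convex combination of vertex covers. Each of these covers lies in $Z$ and meets every edge of the cycle. So each has at least $(\ell+1)/2$ vertices. This is impossible, because the entries of $\frac12Z$ sum to $\ell/2$. $\Box$

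**Theorem 3.2** *Suppose that no minor of $\mathcal C$ has an odd cycle with a chord. Then the following are equivalent:*

(i) *$\mathcal C$ has MFMC.*

(ii) *$\mathcal C$ has the packing property.*

(iii) *$\mathcal C$ is ideal and has no $Q_6$ minor.*

(iv) *No face of $\mathcal C$ is an odd cycle.*

**Proof.** The implications (iv) $\Rightarrow$ (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) follow from Theorems 2.5 and 1.1. It remains to find a $Q_6$ minor when $\mathcal C$ is ideal and has an odd cycle face. The parity argument below is of the kind used for shortest odd holes by Conforti and Rao [6].

Some minor has a strictly positive length vector $y$ and an odd cycle $(D_i,z_i)$ consisting of shortest edges. Choose these data with $\ell$ minimum, and then with the fewest vertices. We work in this minor. Its vertex set is $U=\bigcup D_i$.

No edge meets $Z$ exactly once, since such an edge would be a chord. By Lemma 3.1, some edge avoids $Z$. Replace $y$ by $y+sZ$ and increase $s$ from zero. The cycle edges gain $2s$, every other edge meeting $Z$ gains at least $2s$, and the edges avoiding $Z$ gain nothing. We may therefore assume that some edge $L$ avoiding $Z$ is shortest, together with all the $D_i$.

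By minimality, every odd cycle of shortest edges has length at least $\ell$. If its length is $\ell$, its edges cover $U$.

**Case (I): $\ell\ge5$.** For $u\in L$, put $N(u)=\{i\mid u\in D_i\}$. This nonempty set divides the circle $\mathbb Z/\ell\mathbb Z$ into arcs.

*Claim 1. All these arcs have odd length. In particular, $|N(u)|$ is odd.*

Suppose that an arc from $i$ to $j$ has even length $g$. Then $D_i,\dots,D_j$ form an odd cycle of length $g+1$, with distinguished vertices $z_{i+1},\dots,z_j,u$. Hence $g+1=\ell$. The edge $L$ is a chord of this cycle, a contradiction.

*Claim 2. If $u,u'\in L$ and $N(u)\cap N(u')=\emptyset$, then $N(u)$ and $N(u')$ are single points at distance two.*

Divide the circle at $N(u)\cup N(u')$. Call an arc *mixed* if it has one end in each set.

Suppose that all mixed arcs have even length. An arc of $N(u)$ containing $m\ge1$ points of $N(u')$ consists of two mixed arcs and $m-1$ arcs of $N(u')$. By Claim 1, $m$ is even. Then $|N(u')|$ is even, a contradiction.

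Thus some mixed arc has odd length $g$. The edges along it, together with $L$, form an odd cycle of length $g+2$. Hence $g=\ell-2$, and $N(u)\cup N(u')$ has at most three points. Both sets have odd size, so Claim 2 follows.

Since $L$ is contained in no $D_i$, there is a minimal set $M\subset L$ with $\bigcap_{u\in M}N(u)=\emptyset$. For each $u\in M$, some $D_i$ contains $M\setminus\{u\}$ but not $u$. If $|M|\ge3$, three such edges form a cycle of length three, which is impossible. Hence $M=\{u,u'\}$. After relabelling, Claim 2 gives
$$N(u)=\{1\},\qquad N(u')=\{-1\}.$$

Let $v\in L$. If $1\notin N(v)$, Claim 2 gives $N(v)=\{-1\}$ or $N(v)=\{3\}$. The second possibility contradicts Claim 2 for $v$ and $u'$, because $\ell\ge5$ is odd. Symmetrically, $-1\notin N(v)$ implies $N(v)=\{1\}$. Therefore
$$L\subset D_{-1}\cup D_1,\qquad L\cap D_0\subset D_{-1}\cap D_1.\tag{3.1}$$

Replace $D_0,z_0,z_1$ by $L,u',u$, respectively. This gives another odd cycle of length $\ell$ consisting of shortest edges, so its edges cover $U$. The shortest edge $D_0$ avoids its distinguished vertices. In the new cycle, $z_0$ lies only in $D_{-1}$ and $z_1$ lies only in $D_1$. The preceding argument, with $L$ and $D_0$ interchanged, gives $D_0\subset D_{-1}\cup D_1$.

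Together with Eq. (3.1), this yields the vector inequality
$$L+D_0\le D_{-1}+D_1.$$
It is strict at $z_2$. Since $y$ is positive and all four edges have the same length, we reach a contradiction.

**Case (II): $\ell=3$.** Name the distinguished vertices $a,b,c$ so that $a\notin D_1$, $b\notin D_2$ and $c\notin D_3$.

The vector $y/\lambda(y)$ dominates a convex combination of minimal vertex covers. The three edges are shortest and cover $U$. Hence equality holds in every coordinate, and each cover used meets each $D_i$ exactly once.

One of these covers contains $a$. It must be $\{a,a'\}$ for some $a'\in D_1\setminus(D_2\cup D_3)$. Similarly we obtain covers $\{b,b'\}$ and $\{c,c'\}$.

Contract all vertices other than these six. Every edge of the resulting minor meets all three pairs. In particular $a'bc$, $ab'c$ and $abc'$ are edges, and they form an odd cycle. By Lemma 3.1 and the absence of chords, $a'b'c'$ is an edge too.

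Any further edge would have to contain all of $a,b,c$. Indeed, an edge containing exactly one of them is a chord, and an edge containing none or exactly two contains one of the four edges already found.

An edge containing $a,b,c$ contains neither $b'$ nor $c'$. It is therefore a chord of the cycle $a'b'c',\ ab'c,\ abc'$, whose distinguished vertices are $a,b',c'$. Thus there are no further edges, and the minor is $Q_6$. $\Box$

A chord places a vertex in three edges. So the hypothesis of Theorem 3.2 holds whenever every vertex lies in at most two edges.

## 4 Symbolic powers and minimal primes

For fixed $k$, the equality $I^{(k)}=I^k$ says that $\tau_w\ge k$ implies $\nu_w\ge k$. It passes to minors, by giving deleted vertices weight zero and contracted vertices weight $k$.

The next proof compares a packing in a contraction with covers attached to its edges. This device also appears in Guenin's proof [14] of Seymour's theorem.

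**Theorem 4.1** *Suppose that each variable lies in at most $\Delta$ minimal primes of $I$. If $I^{(k)}=I^k$ for $k\le\Delta$, then $I^{(k)}=I^k$ for all $k$.*

**Proof.** Taking minors does not increase the number of minimal vertex covers through a vertex. So a counterexample may be chosen with all its proper minors having MFMC.

Let $k>\Delta$ be least such that $\tau_w\ge k>\nu_w$ for some $w$. All entries of $w$ are positive, since otherwise a deletion would fail MFMC.

Fix a vertex $x$. A packing of size $k$ exists when $w_x$ is large enough: either $\{x\}$ is an edge, or we can pack in the contraction of $x$. After increasing $w_x$, we may assume that $\nu_w<k$ and that there are edges with
$$D_1+\dots+D_k\le w+e_x.$$

For each $i$ we have $w-D_i\ge0$ and $\nu_{w-D_i}<k-1$. By the choice of $k$, there is a minimal vertex cover $B_i$ such that
$$w(B_i)-|B_i\cap D_i|\le k-2.$$
Since $w(B_i)\ge k$, we get $|B_i\cap D_i|\ge2$. Moreover,
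$$k-1\le\sum_{j\ne i}|B_i\cap D_j|\le k-2+|B_i\cap\{x\}|.$$
Hence $x\in B_i$, and $|B_i\cap D_j|=1$ for all $j\ne i$. The covers $B_1,\dots,B_k$ are therefore distinct and all contain $x$. This contradicts $k>\Delta$. $\Box$

## 5 Examples

Balanced clutters plainly satisfy Theorem 2.5(c). The next two examples show that the condition also holds for clutters with many odd cycles.

**Example 5.1** Let $\mathcal C$ be the clutter of maximal chains of a finite poset. Suppose that a face is an odd cycle, and lift its edges to shortest maximal chains $D_i$. Consecutive distinguished vertices are comparable.

Assume that $z_i$ lies between $z_{i-1}$ and $z_{i+1}$ in the poset. Exchange the parts of $D_{i-1}$ and $D_i$ above $z_i$. We obtain two maximal chains with the same total length, so both are shortest. One of them contains three distinguished vertices, which is impossible.

Thus local maxima and local minima alternate around the cycle, contradicting its odd length. Theorem 2.5 now gives [10, Theorem 4.1.7], without Menger's theorem.

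**Example 5.2** A clutter is *box-Mengerian* if the system $y\ge0$, $yA\ge\mathbf 1$ is box-totally dual integral. In this case $Q(A)$ is integral. By [4], the affine hull of each face of a box-totally dual integral polyhedron has the form $\{u\mid Mu=b\}$ with $M$ totally unimodular. Here $b$ is integral, because each face of $Q(A)$ contains an integral point.

Take $y$ with $\lambda(y)=1$ and set $F=F(\mathcal C,y)$. The polytope $Y(F)$ is obtained from the affine hull of the least face of $Q(A)$ containing $y$ by imposing $u\ge0$ and $u_x=0$ for $x\notin V(F)$. Hence it is integral.

Thus box-Mengerian clutters are face-integral. By Theorem 2.5, they have optimal integral packings with linearly independent edges. The uniform ones satisfy all the conclusions of Corollary 2.6.

For the last two examples, a *transversal* is a set containing one vertex from each of the pairs $\{a,a'\}$, $\{b,b'\}$, $\{c,c'\}$. Given $y\ge0$, let $T$ be a transversal choosing a vertex of least length in each pair, and let $\overline T$ be its complement among the six vertices. Put $m=y(T)$, and let $\delta$ be the least of the three absolute differences of lengths within a pair. Then $y$ dominates a non-negative combination of the three pairs, of total weight $m$, plus $\delta\overline T$.

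To prove idealness, it suffices to show that each $y\ge0$ dominates a non-negative combination of vertex covers whose total weight is at least the length of a shortest edge.

**Example 5.3** Let $\mathcal C$ consist of all transversals except $abc$. The three pairs are vertex covers. If $T$ is an edge, the shortest length is $m$. Otherwise it is $m+\delta$, and $\overline T$ is a vertex cover. So $\mathcal C$ is ideal.

Its polytope is a cube with one corner cut off. The only odd cycle among the faces of this polytope is $\{a'bc,\ ab'c,\ abc'\}$. Hence $\mathcal C$ has MFMC by Theorem 2.7. However, this odd cycle is the tightening along $\{a',b',c'\}$. Therefore the conditions of Theorem 2.5 are strictly stronger than the packing property.

Martínez-Bernal, O'Shea and Villarreal conjectured that an ideal clique clutter of a perfect graph has MFMC [16, Conjecture 1.1]. This holds in the uniform case [16] and for comparability graphs [10], but it fails in general.

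**Example 5.4** Start with the complete tripartite graph on the three pairs. For each of the four transversals $S$ that is not an edge of $Q_6$, add a vertex $p_S$ adjacent exactly to $S$. The resulting graph is perfect, since it is obtained from a complete multipartite graph by adding simplicial vertices.

Its maximal cliques are the four edges of $Q_6$ and the four sets $S\cup\{p_S\}$. Let $\mathcal C$ be this clique clutter. The three pairs are vertex covers of $\mathcal C$.

If $T$ is an edge, the shortest length is $m$. Otherwise $T\cup\{p_T\}$ is an edge, and so are the three transversals differing from $T$ in one pair. The shortest length is then at most
$$m+\min\{\delta,\ y_{p_T}\}.$$
The set $\overline T\cup\{p_T\}$ is a vertex cover, and $y$ dominates the combination of the pairs plus $\min\{\delta,y_{p_T}\}$ times this cover. Hence $\mathcal C$ is ideal.

Deleting the four vertices $p_S$ gives $Q_6$. Therefore $\mathcal C$ has neither the packing property nor MFMC.
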